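\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ARC}{\mathrm{ARC}}
\newcommand{\ZLC}{\mathrm{ZLC}}
\newcommand{\sZLC}{\mathrm{sZLC}}
\newcommand{\LZLC}{\mathrm{LZLC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Predicting zipline programs in small space:\\ arbitrary arities and no layering}
\author{Claude}
\date{Autonomous unpublished manuscript}

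\begin{document}
\maketitle

\begin{abstract}
Kosoy's predictor $P^3$ handles layered zipline programs with arities in a finite set $R$, and its state bound is exponential in $|R|$. We remove the layering, the restriction on arities and the exponential dependence. On a word of length $n$ generated by any synchronous zipline program of size $s$, our deterministic predictor makes at most $5s\log 2n$ mistakes, using space $s^2(\log n)^{O(1)}$ and total time $n\cdot\poly(s,\log n)$. Every single round takes time $\poly(s,\log n)$ if the set of arities is fixed or, with a variant of the predictor, if randomness is allowed. In contrast, we show that if pseudorandom functions exist, then arithmetic repetition complexity has no efficient predictor.
\end{abstract}

\section{Introduction}

\subsection{Background}

In stringological sequence prediction \citep{K1}, a predictor guesses each symbol of a word $x\in\Sigma^n$ before seeing it. Its mistakes and its memory are measured against a complexity measure of $x$.

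\citet{K2} introduced \emph{zipline programs}, which build a word by repeated interleaving, and \emph{arithmetic repetition complexity} ($\ARC$). She showed that $\ARC(x)$ is at most the size $\sZLC(x)$ of the smallest synchronous zipline program for $x$. She also gave a polynomial-time predictor with $O(\ARC(x)\log n)$ mistakes, but with no compression of its state.

\citet{K3} obtained compression by requiring the program to be \emph{layered}, with arities in a fixed finite set $R$. Let $w=\LZLC_R(x)$ be the least width of such a program, $r=\max R$ and $\sigma=|\Sigma|$. By Theorem 17 of that paper, the predictor $P^3$ satisfies
\begin{align}
M_{P^3}(x)&=O\big(r\log r\cdot(w+\sigma)\log(r(w+\sigma))\cdot\log n\cdot\log(rn)\big),\label{eq:oldM}\\
S_{P^3}(x)&=O\big((w+\sigma)(|R|r\log(w+\sigma)+\log(rn))\cdot(\log 2rn)^{|R|}\big),\label{eq:oldS}
\end{align}
where $M$ counts mistakes and $S$ is the size of the state. The two papers leave three questions open:
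\begin{enumerate}
\item[(a)] Must one pass from synchronous programs to layered ones with fixed arities in order to get small space and quasilinear time?
\item[(b)] Is the exponential dependence on $|R|$ in \eqref{eq:oldS} necessary?
\item[(c)] Does $\ARC$ have a statistically and computationally efficient predictor?
\end{enumerate}

\subsection{Results}

The answer to (a) is no. A deterministic predictor without parameters makes at most $5s\log 2n$ mistakes, where $s=\sZLC(x)$, in space $s^2(\log n)^{O(1)}$ and total time $n\cdot\poly(s,\log n)$. For each finite $R$, it has a version that meets the per-round efficiency requirement of \citet{K3} for all zipline programs with arities in $R$, even those that are not synchronous.

The answer to (b) is also no. On layered programs, that version can be implemented with $O(r(w+\sigma)\log^2n)$ mistakes and a state of $r(w+\sigma)(\log rn)^{O(1)}$ bits, where the exponent is absolute. These results make up Theorem~\ref{thm:main}.

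With unrestricted arities, the time bound above is amortized. Theorem~\ref{thm:tape} makes it hold in every round, given a random tape. Most tapes work for all words simultaneously. Finally, Theorem~\ref{thm:arc} answers (c) negatively under a standard cryptographic assumption, even for predictors with such a tape.

One combination remains open. We do not obtain a uniform deterministic predictor that takes polynomial time in \emph{every} round for \emph{unrestricted} arities.

We use several known techniques. The weight update is that of Winnow and of specialist algorithms \citep{Lit,FSSW}. Our quorums, and our sampling of weight increments, are modelled on online set cover \citep{AAABN}. Sampled pools of experts are used to save memory by \citet{SWXZ}, and \citet{WZZ} prove a memory lower bound for deterministic algorithms with general experts. We also use pessimistic estimators \citep{Rag}, dyadic rebuilding \citep{BS} and a Fourier argument in the style of the large sieve \citep{Mon}.

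\section{Setting}

\subsection{Preliminaries and Notation}

The alphabet $\Sigma$ is fixed and has size $\sigma$. Words are indexed from $0$, $x[i:j]=x[i]\cdots x[j-1]$ and $[m]=\{0,\dots,m-1\}$. Logarithms are binary. The notation $\tO$ hides a power of $\log 2n$ with an absolute exponent. Implied constants may depend on $\Sigma$. They do not depend on $R$ unless we say so.

\subsection{The Prediction Protocol and Efficiency Criteria}

We follow \citet{K3}. A predictor $\Pi$ keeps a binary string as its state. In round $t$ it computes a guess from the state, receives $x[t]$ and updates the state. We write $M_\Pi(x)$ for the number of wrong guesses and $S_\Pi(x)$ for the largest length of a state. By \emph{space} we mean all the memory used, including scratch memory within a round.

For a complexity measure $\mathcal C$, the predictor is \emph{statistically efficient} if $M_\Pi(x)\le(\mathcal C(x)+1)\poly(\log|x|)$. It is \emph{computationally efficient} if $S_\Pi(x)\le\poly(\mathcal C(x),\log|x|)$ and each round takes time polynomial in the length of the current state.

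\section{Delay Covers}\label{sec:delay}

Throughout, $R$ is either a finite nonempty subset of $\{2,3,\dots\}$ or that entire set. In the second case we omit it from the notation.

\subsection{Zipline Programs}

A \emph{zipline program} is a finite acyclic graph with a root $q_0$. Each vertex $q$ has a list $\delta(q)$ of $\ar(q)\ge2$ children, which are vertices or letters. A letter is its own value. The value of a vertex is given by
\begin{equation}\label{eq:zip}
\val(q)[t]=\val\big(\delta(q)[t\bmod\ar(q)]\big)\big[\floor{t/\ar(q)}\big],
\end{equation}
and it ends just before the first $t$ for which the right side is undefined. The program \emph{generates} the prefixes of $\val(q_0)$, and its size is $\sum_q\ar(q)$.

The program is \emph{synchronous} if all paths from the root to a given vertex have the same product of arities. It is \emph{layered} if all such paths have the same length and vertices at equal depth have equal arity. Its width is then the largest number of vertices at one depth.

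Consider the programs with arities in $R$ that generate $x$. We write $\ZLC_R(x)$ for their least size, $\sZLC_R(x)$ for the least size of a synchronous one, and $\LZLC_R(x)$ for the least width of a layered one.

\subsection{Delay Complexity}

A \emph{class} is a set $C=\{t\in\mathbb N: t\equiv a \bmod m\}$, and $m_C=m$ is its modulus. It is \emph{admissible} if each prime factor of $m_C$ divides an element of $R$.

\begin{definition}
A \emph{rule} is a pair $(C,d)$ with $1\le d\le m_C$. It \emph{applies} at $t$ if $t\in C$ and $t\ge m_C$. In that case it \emph{votes} for $x[t-d]$, and it is \emph{right} or \emph{wrong} at $t$ according to whether this equals $x[t]$. A rule is \emph{valid} for $x$ if it is wrong at no $t<|x|$.

A \emph{delay cover} of $x$ is a set of valid rules whose classes cover $[|x|]$. The \emph{delay complexity} $\DC_R(x)$ is the least size of a delay cover with admissible classes.
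\end{definition}

A rule of modulus at least $|x|$ is vacuously valid, so $\DC_R(x)\le|x|$. For the same reason, when $R$ is unrestricted we may assume that all moduli in a cover are at most $|x|$. Translating the classes shows that
\begin{equation}\label{eq:factor}
\DC_R(y)\le\DC_R(x)\quad\text{for every factor $y$ of $x$.}
\end{equation}

The condition $d\le m_C$ is what makes small space possible. It lets us follow a rule with a single \emph{register}, which holds the symbol at the latest position $u$ with $u+d\in C$. Whenever the rule applies, its vote is in the register.

\begin{proposition}\label{prop:compare}
For $n\ge2$ and $x\in\Sigma^n$ we have $\DC(x)\le\DC_R(x)\le\sZLC_R(x)$. If $R$ is finite and $r=\max R$, then also
\[
\DC_R(x)\le(\log 2n)^{|R|}\,\ZLC_R(x)\quad\text{and}\quad
\DC_R(x)\le r\ceil{\log n}(\LZLC_R(x)+\sigma).
\]
\end{proposition}

The proof is in Appendix~\ref{app:compare}. It adapts the comparison $\ARC\le\sZLC$ of \citet[Proposition 4.9]{K2}, keeping track of the delays. The bound in terms of $\ZLC_R$ has no polylogarithmic analogue for unrestricted arities. Indeed, $\ARC\le2\,\DC$, and \citet{May} shows that $\ARC/\ZLC$ can be as large as $n^{1/4-o(1)}$.

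\section{The Quorum Plurality Predictor}

The predictor $\QP(R)$ takes a weighted vote among rules. Polling every rule in every round is too expensive. A class is therefore polled only when enough classes of the same standing contain the current position. We define the predictions here and give the implementation in Appendix~\ref{app:main}.

\subsection{The Model}

Only admissible classes take part. The \emph{level} of a class $C$, and of its rules, is $\ell=\floor{\log m_C}$. Each class has a \emph{quorum}, initially $2^{\ell+2}$. Each rule has a \emph{weight}, initially $16^{-\ell}$. The \emph{group} $(\ell,\theta)$ consists of the classes of level $\ell$ whose current quorum is $\theta$.

\subsection{Prediction}

In round $t$, the group $(\ell,\theta)$ is \emph{quorate} if at least $\theta$ of its classes contain $t$. A class is \emph{consulted} if it contains $t$ and its group is quorate. The prediction is a symbol that receives the largest total weight from the rules of the consulted classes. Ties are broken in a fixed order.

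\subsection{Update}

After a correct prediction nothing changes. After a mistake at $t$:
\begin{enumerate}
\item In each consulted class, the rules that were right double their weight. The rules that were wrong get weight $0$.
\item Each class that contains $t$ but was not consulted halves its quorum.
\end{enumerate}
At most $2^\ell$ classes of level $\ell$ contain $t$, so a consulted class has halved its quorum at least twice. It therefore contains two earlier mistakes, and in particular its rules apply at $t$.

\subsection{Guarantees}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $x\in\Sigma^n$ and $s=\DC_R(x)$, so that $s\le\sZLC_R(x)$.
\begin{enumerate}
\item \textbf{Mistakes.} $\QP(R)$ makes at most $5s\log 2n$ mistakes.
\item \textbf{Space and total time.} It has a deterministic implementation with space $\tO(s^2)$ and total time $n\cdot\poly(s,\log n)$.
\item \textbf{Time per round.} Suppose that $R$ is finite, and let $\omega$ be the number of primes that divide an element of $R$. Then each round of this implementation takes time $(\log 2n)^{\omega}\poly(s,\log n)$. It is statistically and computationally efficient for each of $\DC_R$, $\ZLC_R$, $\sZLC_R$ and $\LZLC_R$.
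\item \textbf{Layered programs.} Suppose that $R$ is finite, and put $r=\max R$ and $w=\LZLC_R(x)$. A second deterministic implementation is computationally efficient for $\LZLC_R$ and satisfies
\[
M_{\QP(R)}(x)=O\big(r(w+\sigma)\log^2n\big),\qquad
S_{\QP(R)}(x)\le r(w+\sigma)(\log rn)^{O(1)}.
\]
\end{enumerate}
\end{theorem}

Part 4 removes the factor $\log r\cdot\log(r(w+\sigma))$ from \eqref{eq:oldM} and the exponent $|R|$ from \eqref{eq:oldS}. As with $P^3$, its time and scratch memory per round are polynomial in $w$ and $\log n$ with a degree that depends on $R$. We have not optimized the absolute exponent, so \eqref{eq:oldS} remains smaller when $|R|$ is very small.

Parts 1 and 2 need no restriction on $R$. For example, mix-automatic sequences have polylogarithmic $\sZLC$ \citep{K2}. A single predictor therefore handles all of them with polylogarithmic mistakes and space, in quasilinear time.

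The factor $\log n$ in part 1 cannot be replaced by $o(\log n)$. Every deterministic predictor errs at all positions of some binary word of length $n=2^k$. Merging equal subsequences gives that word a layered program of size $2\sum_{j<k}\min(2^j,2^{2^{k-j}})=O(n/\log n)$ or less.

\begin{theorem}\label{thm:tape}
There is a predictor with read-only access to an infinite tape of bits, such that a uniformly random tape has the following property with probability at least $0.99$. For every $n\ge2$ and every $x\in\Sigma^n$, with $s=\DC(x)\le\sZLC(x)$, the predictor makes at most $15s\log 2n$ mistakes. Its space, its time in each round and the length of the tape prefix that it reads are all $\poly(s,\log n)$.
\end{theorem}

\begin{theorem}\label{thm:arc}
Suppose that $\sigma\ge2$ and that there are pseudorandom functions secure against polynomial-size circuits. Then no predictor is both statistically and computationally efficient for $\ARC$. This remains true if the predictor may read $\poly(\ARC(x),\log n)$ initial bits of a fixed tape.
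\end{theorem}

The hypothesis holds if there are one-way functions secure against such circuits \citep{GGM,HILL}.

\textbf{Proof outline.} The mistake bound is a short potential argument. The work lies in computing the vote. Lemma~\ref{lem:sieve} bounds the sum of the moduli of all classes that each capture a fixed share of a set of positions. We use it twice. First, it lets us compress the history, in quasilinear time, into a short list of rules that can be replayed with registers (Appendix~\ref{app:history}). Second, it shows that few rules are consulted in an average round (Appendix~\ref{app:main}). Weights are never stored. They are recomputed by replaying the text that precedes earlier mistakes. Theorems~\ref{thm:tape} and~\ref{thm:arc} are proved in Appendices~\ref{app:tape} and~\ref{app:arc}.

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI model. The proofs have not been machine-checked.

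\begin{thebibliography}{99}
\bibitem[Adleman(1978)]{Adl} L.~Adleman. Two theorems on random polynomial time. \emph{FOCS}, 1978.
\bibitem[Alon et al.(2009)]{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder and J.~Naor. The online set cover problem. \emph{SIAM J. Comput.} 39, 2009.
\bibitem[Angluin(1987)]{Ang} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Inform. and Comput.} 75, 1987.
\bibitem[Bentley and Saxe(1980)]{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I. \emph{J. Algorithms} 1, 1980.
\bibitem[Freund et al.(1997)]{FSSW} Y.~Freund, R.~Schapire, Y.~Singer and M.~Warmuth. Using and combining predictors that specialize. \emph{STOC}, 1997.
\bibitem[Goldreich et al.(1986)]{GGM} O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct random functions. \emph{J. ACM} 33, 1986.
\bibitem[H{\aa}stad et al.(1999)]{HILL} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin and M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28, 1999.
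\bibitem[Kosoy(2026a)]{K1} V.~Kosoy. Stringological sequence prediction I. arXiv:2603.26852, 2026.
\bibitem[Kosoy(2026b)]{K2} V.~Kosoy. Stringological sequence prediction II. arXiv:2607.17369, 2026.
\bibitem[Kosoy(2026c)]{K3} V.~Kosoy. Stringological sequence prediction III. arXiv:2609.19940, 2026.
\bibitem[Littlestone(1988)]{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound. \emph{Machine Learning} 2, 1988.
\bibitem[Mayer(2026)]{May} M.~G. Mayer. Copying along arithmetic progressions cannot simulate interleaving with polylogarithmic loss. arXiv:2611.20980, 2026.
\bibitem[Montgomery(1978)]{Mon} H.~L. Montgomery. The analytic principle of the large sieve. \emph{Bull. Amer. Math. Soc.} 84, 1978.
\bibitem[Raghavan(1988)]{Rag} P.~Raghavan. Probabilistic construction of deterministic algorithms. \emph{J. Comput. System Sci.} 37, 1988.
\bibitem[Srinivas et al.(2022)]{SWXZ} V.~Srinivas, D.~P. Woodruff, Z.~Xu and S.~Zhou. Memory bounds for the experts problem. arXiv:2204.09837, 2022.
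\bibitem[Woodruff et al.(2023)]{WZZ} D.~P. Woodruff, F.~Zhang and S.~Zhou. Streaming algorithms for learning with experts: deterministic versus robust. arXiv:2303.01709, 2023.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:delay}}\label{app:compare}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The inequality $\DC\le\DC_R$ is immediate. Take any program with arities in $R$ that generates $x$. The \emph{descent} of $t<n$ starts at the pair $(q_0,1)$. As long as $q$ is a vertex, it moves from $(q,m)$ to
\[
\big(\delta(q)[\floor{t/m}\bmod\ar(q)],\ m\cdot\ar(q)\big).
\]
By \eqref{eq:zip}, $x[t]=\val(q)[\floor{t/m}]$ at each pair visited. In particular, $t<m$ when $q$ is a letter. Whether $t$ visits $(q,m)$ depends only on $t\bmod m$.

Call $(q,m)$ a \emph{node} if $q$ is a vertex, $m<n$ and some $t<n$ visits it. Let $b(q,m)<m$ be the least such $t$. For each node and each $i<\ar(q)$, put
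\[
q'=\delta(q)[i],\qquad m'=m\cdot\ar(q),\qquad a=b(q,m)+im,
\]
and let $C$ be the class of $a$ modulo $m'$.
\begin{itemize}
\item If $q'$ is a letter or $m'\ge n$, then $C$ has no element $t$ with $m'\le t<n$. Take the vacuously valid rule $(C,1)$.
\item Otherwise $(q',m')$ is a node, and $b'=b(q',m')\le a$. If $b'<a$, take the rule $(C,a-b')$. It is valid, because any $t\in C\cap[n]$ and $t-(a-b')$ both visit $(q',m')$ and have the same quotient by $m'$. If $b'=a$, take no rule.
\end{itemize}
Given $t<n$, consider the last node of its descent at which $t\equiv b(q,m)\pmod m$. There is one, since the root qualifies. Then $t$ lies in one of the classes $C$ of this node, and the case $b'=a$ is excluded by the choice of the node. So the rules form a delay cover, of size at most $\sum_{(q,m)}\ar(q)$.

In a synchronous program each vertex occurs in at most one node. In general it occurs in at most $(\log 2n)^{|R|}$ nodes, as this bounds the number of products of elements of $R$ below $n$. Finally, Lemma 11 of \citet{K3} provides a layered program for $x$ with arities in $R$, depth at most $\ceil{\log n}$ and width at most $\LZLC_R(x)+\sigma$. Layered programs are synchronous, which gives the last inequality.
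\end{proof}

\section{Storing the History}\label{app:history}

\subsection{A Sieve Inequality}

Given a finite set $U\subseteq\mathbb N$ and an integer $k\ge1$, call a class $C$ \emph{heavy} if $|C\cap U|\ge|U|/k$, and \emph{light} otherwise.

\begin{lemma}\label{lem:sieve}
If $U\subseteq[L]$ and $|U|\ge2k$, then
\[
\sum_{C\text{ heavy}}m_C\le32k^6\,\frac{L\log 2L}{|U|}.
\]
\end{lemma}

\begin{proof}
A heavy class contains at least two elements of $U$, so its modulus is less than $L$. It contains a random pair of distinct elements of $U$ with probability at least $1/(2k^2)$. We can therefore fix distinct $u,u'\in U$ such that the heavy classes containing both contribute at least a $1/(2k^2)$ share of the sum. These classes have distinct moduli, all dividing $D=|u-u'|$. Let $\mathcal M$ be the set of these moduli.

Let $A$ be the set of elements of $\mathbb Q/\mathbb Z$ whose order lies in $\mathcal M$. If $m$ has $h$ distinct prime factors, then $m/\varphi(m)\le h+1\le\log 2m$. Hence
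\begin{equation}\label{eq:A}
\sum_{C\text{ heavy}}m_C\le2k^2\sum_{m\in\mathcal M}m\le2k^2|A|\log 2L.
\end{equation}

Put $J=2k$, $\mathbf e(z)=\exp(2\pi\mathrm{i}z)$ and $f(\beta)=\sum_{t\in U}\mathbf e(\beta(t-u))$. For $\alpha\in A$, at least $|U|/k$ elements $t\in U$ have $\mathbf e(\alpha(t-u))=1$. Therefore
\[
2J|U|\le\sum_{t\in U}\Big|\sum_{j\in[J]}\mathbf e(j\alpha(t-u))\Big|^2
=J|U|+\sum_{j\ne j'}f((j-j')\alpha).
\]
It follows that $|f(j\alpha)|\ge|U|/J$ for some $1\le j<J$. On the other hand, Parseval's identity gives
\[
\sum_{\beta\in D^{-1}\mathbb Z/\mathbb Z}|f(\beta)|^2
=D\,\big|\{(t,t')\in U^2:D\mid t-t'\}\big|\le D\ceil{L/D}|U|\le2L|U|.
\]
So at most $2J^2L/|U|$ of these $\beta$ have $|f(\beta)|\ge|U|/J$. For each such $\beta$, the equations $j\alpha=\beta$ with $1\le j<J$ have at most $J^2/2$ solutions in total. Thus $|A|\le J^4L/|U|$, and \eqref{eq:A} finishes the proof.
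\end{proof}

\subsection{Compressing a Word}

A \emph{reader} for a word is a machine configuration that outputs the word, one symbol per call. Readers can be copied.

\begin{lemma}\label{lem:compress}
Given a reader for $y\in\Sigma^L$, $L\ge2$, and an integer $c\ge1$, a deterministic procedure either fails or returns a code for $y$ of $O(c\log^4L)$ bits. It succeeds if $c\ge\DC(y)$. The code yields a reader of $O(c\log^4L)$ bits that takes time $\poly(c,\log L)$ per call.

The procedure takes $L\cdot\poly(c,\log L)$ steps, counting calls and copies of the given reader as steps. It stores $c(\log 2L)^{O(1)}$ bits and copies of that reader.
\end{lemma}

\begin{proof}
In this proof $\poly$ means $\poly(c,\log L)$. Put
\[
\lambda=\ceil{\log L}+2,\qquad k=2c\lambda+1,\qquad B=2\lambda+1,\qquad N=2kB\lambda.
\]
We will use \emph{bisection} to find an element of an ordered set at which a function is at most its average. This means repeatedly halving the range and keeping a nonempty half with the smaller average. It requires only sums and counts over intervals.

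\emph{The code.} We build a list of rules, initially empty. The \emph{voters} at $t$ are the first $B$ listed rules that apply at $t$, or all of them if there are fewer. Let $\err(t)$ be the number of voters that are wrong at $t$, and put $\Psi=\sum_{t<L}2^{\err(t)}$. Let $U\subseteq[L]$ be the set of positions with fewer than $B$ voters. Membership in $U$ can be tested without reading $y$.

While $|U|\ge2k$, we append a rule $\rho$ whose class is heavy for $U$ and which satisfies
\begin{equation}\label{eq:cheap}
\sum_{t\in U:\ \rho\text{ wrong at }t}2^{\err(t)}\le\Psi/N.
\end{equation}
This rule applies at $|U|/k-1\ge|U|/(2k)$ or more positions of $U$. The total number of missing voters starts at $BL$ and lies between $|U|$ and $B|U|$. So each iteration multiplies it by at most $1-1/(2kB)$, and it is at least $2k\ge B$ while the loop runs. There are therefore at most $N$ iterations.

By \eqref{eq:cheap}, at the end $\Psi\le(1+1/N)^NL<2^\lambda$, so $\err(t)<\lambda$ for all $t$. Hence the majority of the voters is right at every $t\notin U$. The code consists of the list, together with the positions of $U$ and their symbols. It is decoded from left to right with one register per rule. It remains to find $\rho$, which takes three steps.

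\emph{Step 1: finding heavy classes.} We choose $k$ \emph{anchors} from $U$, allowing repetitions. Let $\nu(C)$ count the anchors chosen so far in $C$. Let $\Phi=\sum(2^{\nu(C)}-1)$, summed over the light classes of modulus at most $L$. Let $g(u)$ be the part of this sum that comes from classes containing $u$.

The average of $g$ over $U$ is at most $\Phi/k$. We choose the next anchor $u$ by bisection, so that $g(u)\le\Phi/k$. This increases $\Phi$ by at most $L+\Phi/k$. After $k$ anchors, $\Phi\le(e-1)kL$. So every light class of modulus at most $L$ has $2^{\nu(C)}\le2kL\le L^2$, and thus $\nu(C)<2\lambda$.

Only classes through an anchor contribute to $g$. To sum $g$ over the part of $U$ in an interval $I$, we step through each such class and count $C\cap U$ and $C\cap U\cap I$. This costs $\poly\cdot\sum_{m\le L}\ceil{L/m}=L\cdot\poly$.

Let $\mathcal F$ be the family of classes of modulus at most $L$ with $\nu(C)>2\lambda$. All of them are heavy. If $c\ge\DC(y)$, then $\mathcal F$ contains a class of an optimal delay cover, because $k>2c\lambda$. A heavy class has modulus less than $2kL/|U|$, so $\mathcal F$ can be listed from the anchors in time $\poly\cdot L/|U|$.

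\emph{Step 2: discarding bad rules.} We keep a list of \emph{witness} positions, initially empty. A \emph{survivor} is a rule with class in $\mathcal F$ that is wrong at no witness. As long as there is a $t\in U$ at which more than a $1/N$ fraction of the survivors are wrong, we make it a witness. There are at most $L^3$ rules, so this produces $O(N\lambda)$ witnesses. If no rule survives, the procedure fails. That cannot happen when $c\ge\DC(y)$, since a valid rule survives.

\emph{Step 3: choosing the rule.} The left side of \eqref{eq:cheap} now has average at most $\Psi/N$ over the survivors. Bisection, in a lexicographic order of the rules, finds $\rho$.

\emph{Cost of Steps 2 and 3.} They need $\poly$ passes over $y$. During a pass, registers for the listed rules give $\err(t)$. We also maintain a \emph{bookmark} at the current position $t$, consisting of readers positioned at $\max(0,t-2^i)$ for $0\le i\le\lambda$. From a bookmark we can read $y[t-m:t]$ in $O(m)$ calls, for any $m\le t$. We save the bookmark and the symbol of each witness.

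Fix $t\in U$ and $C\in\mathcal F$. Among $t$ and the witnesses, take the positions where the rules of $C$ apply, and read the $m_C$ symbols before each of them in parallel. This tells us, for each $d$ in turn, whether $(C,d)$ survives and whether it is wrong at $t$. The cost is $m_C\cdot\poly$. All the required sums and counts are obtained in this way. By Lemma~\ref{lem:sieve}, a pass costs
\[
\poly\cdot\Big(L+|U|\sum_{C\in\mathcal F}m_C\Big)=L\cdot\poly.
\]
The storage is dominated by the list of rules and the $O(N\lambda)$ bookmarks.
\end{proof}

\subsection{Snapshots}

From here on, $\poly$ means $\poly(s,\log n)$.

\begin{lemma}\label{lem:snapshot}
Let $x\in\Sigma^n$ and $s\ge\DC(x)$. There is a deterministic online algorithm that knows neither $s$ nor $n$, uses space $\tO(s^2)$ and time $\poly$ per round, and holds a \emph{snapshot} of $\tO(s)$ bits after each prefix $x[0:t]$. For any $m\le t$, the word $x[t-m:t]$ can be read from a copy of this snapshot, from left to right, in time $m\cdot\poly$ and space $\tO(s)$.
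\end{lemma}

\begin{proof}
An \emph{$i$-block} is a factor $x[b:b+2^i]$ with $2^i\mid b$. The snapshot at time $t$ contains the last three symbols, and a code for each $i$-block with $2\cdot2^i\le t-b<4\cdot2^i$. Blocks with $i\le1$ are stored verbatim.

We claim that if $2^i\mid b$ and $0\le t-b<4\cdot2^i$, then $x[b:t]$ is a concatenation of $O(i+1)$ stored items. This is clear for $i=0$. For $i>0$, removing at most two stored $i$-blocks from the front leaves fewer than $4\cdot2^{i-1}$ symbols, and we use induction. To read $x[t-m:t]$, choose $i$ with $m\le2^i<2m$ and start from the last multiple of $2^i$ that is at most $t-m$.

An $i$-block is complete at time $b+2^i$, when the claim for $i-1$ provides a reader for it. Its code is due $2^i$ rounds later. We run Lemma~\ref{lem:compress} with $c=1,2,4,\dots$ until it succeeds. By \eqref{eq:factor}, this happens with $c\le2s$. It also happens within $i+2$ attempts, since the block has complexity at most $2^i$. We spread each attempt evenly over $\floor{2^i/(i+2)}$ rounds, which costs $\poly$ per round. For each $i$, only one block is being compressed at any time, and this uses $\tO(s)$ readers of $\tO(s)$ bits each.
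\end{proof}

\section{Mistake, Compression and Time Bounds}\label{app:main}

This appendix proves Theorem~\ref{thm:main}. Let $t_1<\dots<t_M$ be the mistakes of $\QP(R)$ on $x$.

\subsection{Statistical Efficiency}

There are fewer than $4\cdot8^\ell$ rules of level $\ell$, so the total initial weight is less than $8$. At a mistake, the consulted weight on the correct symbol is doubled. It is at most the consulted weight on the predicted symbol, which is erased. So the total weight never increases.

Let $(C,d)$ be a rule of level $\ell$ in an optimal cover. If $m_C\ge n$, then $C$ contains at most one mistake. Otherwise $\ell\le\log n$. A class with quorum $1$ is consulted at all its elements, so $C$ is unconsulted at no more than $\ell+2$ of its mistakes. Each of its other mistakes doubles the weight of the valid rule $(C,d)$, which can happen at most $4\ell+3$ times. Thus $C$ contains at most $5\ell+5\le5\log 2n$ mistakes. Summing over the cover proves part 1.

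\subsection{Implementation}\label{app:impl}

We run the algorithm of Lemma~\ref{lem:snapshot}. For each mistake $t_j$ we record its position, its symbol, the snapshot at time $t_j$ and the list of groups that were quorate. From these records we can compute, in time $\poly$, the quorum of any class $C$ and the set $J(C)$ of mistakes at which it was consulted. The weight of $(C,d)$ is
\begin{equation}\label{eq:weight}
16^{-\ell}\,2^{|J(C)|}\prod_{t_j\in J(C)}\mathbf 1\big[x[t_j-d]=x[t_j]\big].
\end{equation}
If $|J(C)|>4\ell+3$, then this is $0$ for every $d$, because the total weight is less than $8$.

\emph{Listing classes.} A \emph{candidate} for $t$ is an admissible class containing $t$ and two recorded mistakes. Every consulted class is a candidate. When a mistake is recorded, we use trial division to factor the largest admissible divisor of each new difference $t_k-t_j$. To list the candidates, we go through the admissible divisors of $\gcd(t-t_j,t_k-t_j)$ for all $j<k$. We keep a class only if $t_j$ and $t_k$ are its first two mistakes.

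Listing takes time $\tau(t)\cdot\poly$, where $\tau(t)$ is one plus the number of candidates for $t$ with respect to all $M$ mistakes. We have
\begin{equation}\label{eq:tau}
\sum_{t<2n}\tau(t)\le2n+\sum_{j<k}\ \sum_{m\mid t_k-t_j}\ceil{2n/m}\le n\cdot\poly.
\end{equation}

\emph{Counting votes.} After processing $x[u]$, we do the following for each $i$ with $2^i\le u$. Put $t=u+2^i$. A class of level at least $i$ that contains $t$ has no element strictly between $u$ and $t$. Its quorum and weights in round $t$ are therefore already determined, and so are the quorate groups of these levels. We find those groups by listing the candidates. (If $2^i>u$, there can be no candidate of level at least $i$.)

If any of these groups is quorate, we start a \emph{job} $(t,i)$ with a copy of the current snapshot. For each symbol, the job adds up the weights of the consulted rules with $2^i\le d<2^{i+1}$ that vote for it at $t$. These rules have level at least $i$, and their votes lie at positions $t-d\le u$.

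The job treats one class at a time and skips those with $|J(C)|>4\ell+3$. For each remaining class it reads the votes, and the symbols in \eqref{eq:weight}, with $O(\log n)$ readers in parallel. This takes space $\tO(s)$ and time $2^i\cdot\poly$ per class. We spread the job over the $2^i$ updates that precede round $t$, which costs at most $\tau(t)\cdot\poly$ per round. Adding the results of the jobs $(t,i)$ gives the exact vote at $t$.

\subsection{Space and Time}

Only the $O(\log^2 2n)$ groups with $\theta\le2^\ell\le n$ can be quorate. For such a group, let $\mathcal G$ be the set of all classes that ever belong to it. Classes enter it only at a mistake that they contain, and only when the group $(\ell,2\theta)$ is not quorate there. Hence
\begin{equation}\label{eq:group}
|\mathcal G|\le2M\theta.
\end{equation}

\emph{Space.} Fix $i$. The targets $t$ of the pending jobs $(t,i)$ lie among $2^i$ consecutive positions, so a class of level at least $i$ contains at most one of them. By \eqref{eq:group}, a group of such a level is quorate at no more than $2M$ of them. There are thus $\tO(M)$ pending jobs in all. The jobs, the records and the factorizations take $\tO(Ms+M^2)=\tO(s^2)$ bits.

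\emph{Total time.} The factorizations take time $n\cdot\poly$, and by \eqref{eq:tau} so does all the listing. A class $C$ consulted at $t$ costs $m_C\cdot\poly$, summed over the jobs $(t,i)$. It remains to bound the sum of $m_C$ over such pairs $(C,t)$ with $t<2n$. We do this for one group $(\ell,\theta)$, and may assume that $M\ge1$.

Let $U$ be the set of $t<2n$ that lie in at least $\theta$ classes of $\mathcal G$. The group is quorate only at positions of $U$.

Suppose that $|U|<8M$. Each position contributes at most the sum of all divisors of all the differences $t_k-t_j$. This is $O(M^2n\log n)$, which suffices.

Suppose that $|U|\ge8M$, and define heavy classes with $k=4M$. We have $\sum_{C\in\mathcal G}|C\cap U|\ge\theta|U|$. By \eqref{eq:group}, the light classes contribute at most $\theta|U|/2$ to this sum. So at least $\theta/2$ classes of $\mathcal G$ are heavy, and Lemma~\ref{lem:sieve} gives
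\[
|U|\cdot\theta2^{\ell-1}\le64(4M)^6\,n\log 4n.
\]
The group contributes at most $|U|\cdot2M\theta\cdot2^{\ell+1}$, which is therefore $n\cdot\poly$. This proves part 2.

\emph{Time per round.} If $R$ is finite, then $\tau(t)\le1+(\log 2n)^\omega$, and trial division involves only $\omega$ primes. This gives the time bound of part 3. We keep the current guesses $c$ of Lemma~\ref{lem:snapshot} in unary, so that this time is polynomial in the length of the state for fixed $R$. The rest of part 3 follows from Proposition~\ref{prop:compare}.

\subsection{Quasilinear State for Layered Programs}

In this subsection $R$ is finite, $v=r(w+\sigma)$, and $\tO$ hides a power of $\log rn$ with an absolute exponent. Polynomial time bounds may depend on $R$.

We replace Lemma~\ref{lem:compress}, for factors $y$ of $x$ of length $L$, by a procedure with three properties:
\begin{itemize}
\item Its code has $\tO(v)$ bits and gives \emph{random access} to $y$ in polynomial time.
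\item Given random access to $y$, it takes $L\cdot\poly(v,\log n)$ steps, each of polynomial time.
\item It keeps only $\tO(v)$ bits between steps.
\end{itemize}
With these codes, the current snapshot gives random access to the whole history. Saved snapshots become unnecessary, and factorizations can be recomputed when needed. Each record and each job of Appendix~\ref{app:impl} then takes $\tO(1)$ bits. There are $\tO(M)$ of them, and $M=O(v\log^2n)$ by part 1 and Proposition~\ref{prop:compare}. So the procedure implies part 4. It combines the observation tables of \citet{Ang} with a halving argument over chains of scales like that of \citet{K3}.

Put $\lambda=\ceil{\log L}+2$ and $B=2\lambda+1$, and extend $y$ to the right by blanks. A \emph{chain} is a sequence $1=m_0,\dots,m_h$ with consecutive ratios in $R$ and $m_{h-1}<L\le m_h$. We have $h\le\lambda$, and there are at most $|R|^\lambda$ chains. The \emph{columns} at scale $m$ are the sequences $(y[mj+b])_{j\ge0}$ for $b\in[m]$.

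Some chain has at most $4(w+\sigma)$ distinct columns at each of its scales. To see this, follow the arities of a layered program of width $w$ for $x$. At each resulting scale $m$, the subsequences of $x$ modulo $m$ are prefixes of at most $w+\sigma$ words, namely the values of the vertices at that depth and the single letters. A column of $y$ is cut from one of these words, with two choices for where it starts and two for where it ends.

\emph{Tables.} Fix a guess $c$. We keep a list $T$ of witnesses, initially empty. The \emph{signature} of $b\in[m]$ consists of $y[b]$ and the symbols $y[m\floor{t/m}+b]$ for $t\in T$. Start with $Q_1=\{0\}$ and all other sets $Q_m$ empty.

Initially, and after each new witness, we visit the scales $m<L$ in increasing order. If $|Q_m|\le c$, then for all $p\in R$, $b\in Q_m$ and $i<p$ we add $b+im$ to $Q_{mp}$, unless its signature is already represented there.

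A chain is \emph{live} if $|Q_{m_j}|\le c$ for all $j$. The sets only grow, so dead chains stay dead. Members of $Q_m$ have distinct columns, so some chain stays live if $c\ge4(w+\sigma)$, or if $c>L$.

A live chain defines an automaton that predicts $y[t]$ for $t<L$. It starts at $b_0=0$. It then moves to the element $b_{j+1}\in Q_{m_{j+1}}$ that has the signature of $b_j+im_j$, where $i=\floor{t/m_j}\bmod(m_{j+1}/m_j)$. Its output is $y[b_h]$.

The symbols $z_j=y[m_j\floor{t/m_j}+b_j]$ run from $z_0=y[t]$ to $z_h=y[b_h]$. If the output is wrong, then $z_j\ne z_{j+1}$ for some $j$. Making $t$ a witness separates $b_j+im_j$ from $b_{j+1}$, and hence from all of $Q_{m_{j+1}}$. So either that set grows or the chain dies. Consequently a chain is live and wrong at the selection of at most $E=c\lambda+1$ witnesses.

\emph{Choosing the code.} As long as more than a $1/B$ fraction of the live chains are wrong at some $t<L$, we make $t$ a witness. Every $2BE$ witnesses at least halve the number of live chains, since otherwise these chains would average more than $E$ errors. Thus $|T|=\tO(c)$. If all chains die, we start again with the guess $2c$.

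Otherwise we choose $B$ live chains in turn. Let $\err(t)$ count the chosen chains that are wrong at $t$. A uniformly random live chain multiplies $\sum_{t<L}2^{\err(t)}$ by at most $1+1/B$ in expectation. We find one that does as well by fixing its ratios one at a time, using conditional expectations. At the end the sum is less than $2^\lambda$, so the majority of the $B$ automata is right everywhere. Their tables form the code, which has $\tO(rc)$ bits.

A step of the procedure treats one position $t$. It rebuilds the sets $Q_m$ from $T$. By dynamic programming over the pairs $(m,b)$, it then counts the live chains with a given prefix, and those among them that are wrong at $t$. There are at most $(\log 2rL)^{|R|}$ scales, so this takes polynomial time. Between steps we keep only $T$, the chosen chains and some counters. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Polynomial Time in Every Round}\label{app:tape}

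This appendix proves Theorem~\ref{thm:tape}. We replace the exact vote by a vote among sampled rules. The gaps between mistakes in a class provide the time needed to sample its rules.

The predictor runs the algorithm of Lemma~\ref{lem:snapshot} and saves a snapshot at each mistake. It works in epochs with capacities $c=2,4,8,\dots$. An epoch ends after $c$ mistakes or $2^c$ rounds. Within an epoch we index positions from $0$ and count only the mistakes of that epoch.

\subsection{Ideal Weights}

All weights start at $0$. At a mistake $u$, each rule that is wrong has its weight reset to $0$. Each rule $(C,d)$ that is right, and whose class contains an earlier mistake, is awarded a \emph{deposit}. The deposit equals its current weight plus $8^{-\ell}$, where $\ell$ is its level.

Let $g$ be the least distance between two of the mistakes in $C$ so far, including $u$, and put $i=\floor{\log g}$. The deposit is added to the weight just before round $u+2^i$. The deposits with the same $u$ and $i$ form a \emph{batch}, and their sum is its \emph{mass}. All batches are determined by the word and the set of mistakes.

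\subsection{Sampling and Prediction}

Every class in the batch $(u,i)$ contains $u$. Its modulus divides one of at most $c^2$ differences of mistakes that are less than $2^{i+1}$. These moduli therefore sum to at most $2^i\poly(c)$, and we find them by trying every $m<2^{i+1}$. As in Appendix~\ref{app:impl}, we compute the deposits of a class $C$ by reading, in parallel, the $m_C$ symbols before each mistake where its rules apply. So the batch can be listed in time $2^i\poly(c,s,\log n)$.

We list it once to find its mass. We list it again to draw $\kappa=\gamma c^6$ independent samples, with probabilities proportional to the deposits. Here $\gamma$ is a large constant. Each sample inverts the distribution function at a point given by $4c+4$ tape bits. These bits are reserved for the capacity $c$, the index of the mistake, the value $i$ and the index of the sample. A batch has at most $4^c$ rules, so rounding changes the probability of any set of rules by at most $4^{-c}/16\le1/(12c^2)$.

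Sampling is spread over the first half of the $2^i$ rounds. From then on, each sample has a register that follows the input. During the second half, we fill the registers that have not yet been written, using a snapshot taken at the halfway point. For $i=0$, all this is done in one update.

The ideal weight voting for a symbol $a$ at $t$ is a sum over the batches that have arrived. The batch $(u,i)$ contributes the deposits of the rules in the set
\begin{equation}\label{eq:event}
\{\rho:\ \rho\text{ votes for $a$ at $t$ and was wrong at no mistake in }[u+2^i,t)\}.
\end{equation}
We estimate this contribution by the mass of the batch times the fraction of its samples in \eqref{eq:event}. We predict a symbol with the largest total estimate. The space, the time per round and the tape used are all $\poly(c,s,\log n)$.

\subsection{Analysis}

We fix one tape for all words by a union bound, as in \citet{Adl}. A \emph{case} of capacity $c$ consists of:
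\begin{itemize}
\item a word $y$ with $|y|\le2^c$ and $\DC(y)\le c$;
\item a set of at most $c$ positions of $y$, regarded as the mistakes;
\item one of the resulting batches, a position $t$ and a symbol $a$.
\end{itemize}
A word is determined by its length, a delay cover and the symbol at the least element of each class. So there are $2^{O(c^2)}$ cases, and none of them depends on the tape.

Call the tape \emph{good} if, in every case of every capacity, the fraction of samples in \eqref{eq:event} is within $1/(6c^2)$ of that set's share of the mass. By Hoeffding's inequality, one case fails with probability at most $2\exp(-\gamma c^2/72)$. For large $\gamma$, the tape is therefore good with probability at least $0.99$.

Fix a good tape and an epoch with $c\ge s$. By \eqref{eq:factor}, the cases include every estimate made in this epoch. Let $Y$ be the total weight plus all pending deposits. We show by induction that $Y\le6j$ after $j$ mistakes.

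At the $j$-th mistake, the earlier batches have total mass at most $\sum_{j'<j}6j'\le6c^2$. So the estimate for each symbol is off by at most $1$. If $W^+$ and $W^-$ are the total weights of the right and the wrong rules, it follows that $W^+\le W^-+2$. At most $2\cdot4^\ell$ rules of level $\ell$ apply at one position, so the new deposits total at most $W^++4$. Since $W^-$ is erased, $Y$ grows by at most $6$.

Now take a valid rule of level $\ell$, and let $u_1<\dots<u_p$ be the mistakes in its class. If $p\ge2$, then $\ell\le\log n$. For each $k$ with $2\le k<p$, one of two things happens.
\begin{itemize}
\item The deposit awarded at $u_k$ arrives in time for round $u_{k+1}$. Then the weight plus $8^{-\ell}$ at least doubles. This quantity never decreases and stays below $8n$, so this happens at most $4\log n+3$ times.
\item The deposit is late. Then $\floor{\log g}$ decreases at $u_{k+1}$, which happens at most $\log n$ times.
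\end{itemize}
Hence $p\le5\log 2n$, and the epoch has at most $5s\log 2n$ mistakes.

In particular, an epoch with $c>5s\log 2n$ does not end. So all capacities are at most $10s\log 2n$, which gives the resource bounds. The epochs before the last have at most $10s\log 2n$ mistakes in total, and the last has at most $5s\log 2n$. \qed

\section{Hardness for Arithmetic Repetition Complexity}\label{app:arc}

Recall from \citet{K2} that $\ARC(x)$ is the least number of literals and equations that describe $x$. A literal gives one symbol. An equation states that $x$ reads the same along two finite increasing arithmetic progressions. Each position must be given by a literal or equated with an earlier position.

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Let $f_K:[2^\lambda]\to\{0,1\}$, $K\in[2^\lambda]$, be a pseudorandom function family. Take a circuit of $\poly(\lambda)$ NAND gates that computes $f_K(z)$ from $K$ and $z$. A configuration has $k=\poly(\lambda)$ bits, one for each input and each gate. We read it as an integer in $[2^k]$, with $z$ in the lowest $\lambda$ bits and $K$ in the next $\lambda$.

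Call a map on configurations \emph{elementary} if it rotates the bits one place to the left, or applies an arbitrary function to the top three bits. An elementary map is increasing and affine on each of at most eight intervals that partition $[2^k]$. Polynomially many elementary maps can permute the bits arbitrarily, and one can evaluate a gate. So there are elementary maps $g_1,\dots,g_p$, with $p=\poly(\lambda)$, such that the top bit of $g_1\circ\dots\circ g_p(2^\lambda K+z)$ is $f_K(z)$.

Define words $T_0,\dots,T_p$ of length $2^k$. Let $T_0[v]$ be the top bit of $v$, and let $T_j[v]=T_{j-1}[g_j(v)]$. The word $u=T_0T_1\cdots T_p$ has $\ARC(u)\le8p+4$, and it does not depend on the key. For any $K$ and any $h\le2^\lambda$, the word $f_K(0)\cdots f_K(h-1)$ is a factor of $T_p$. Appending it to $u$ costs one more equation.

Suppose that an efficient predictor exists. On all these words, its mistakes, state, time per round and use of the tape are bounded by one polynomial $q(\lambda)$, independent of $K$ and $h$. Put $h=4q(\lambda)+\lambda$, which is at most $2^\lambda$ for large $\lambda$.

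Build a circuit that contains the relevant tape bits and the state of the predictor after $u$. It queries its oracle at $0,\dots,h-1$ and continues the predictor on the answers. It accepts if the predictor stays within its resource bounds and makes at most $q(\lambda)$ mistakes. This circuit has polynomial size and accepts every $f_K$. For a uniformly random function, the number of mistakes stochastically dominates a binomial variable with parameters $h$ and $1/2$. The circuit then accepts with probability $o(1)$, which contradicts pseudorandomness.
\end{proof}

\end{document}
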